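\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\nil}{\f{nil}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{A Combinator Has One or Infinitely Many Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the $\lambda\beta$-calculus has the fixed point property:
for every closed term $F$, the set
\[ \{\,X \text{ closed} \mid FX =_\beta X\,\}\,/\!=_\beta \]
is a singleton or is infinite. This settles Problem 25 of the TLCA list,
posed by Intrigila and Biasone in 2000.

The proof mixes a coinductive argument with an inductive one. We build a
fixed point whose infinite unfolding replays the run of a machine. That it
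is a fixed point does not depend on whether the machine halts. If $F$ had
finitely many fixed points, and at least two, the machine would halt, and its
run would convert one of them into another.
\end{abstract}

\section{Introduction}

Every closed $\lambda$-term has a closed fixed point. Counted modulo
$\beta$-conversion, a constant function has one and the identity has
infinitely many. Intrigila and Biasone~\cite{IB,TLCA} asked which other
numbers occur. We show that none does.

\begin{theorem}\label{thm:main}
A closed $\lambda$-term has either exactly one or infinitely many closed
fixed points modulo $\beta$-conversion.
\end{theorem}

There are many ways to write down a fixed point of $F$. If there are only
finitely many fixed points, then $F$ has to identify most of these
expressions. The following example shows a mechanism that lets a term lose
track of its argument.

\begin{example}\label{ex:shift}
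Given $s$, choose $U$ and $W$ with $U=\tup{s,U}$ and $Wx=W\tup{s,x}$. Put
$Fy=W\tup{y,U}$ and $m\,x\,y=W\tup{x,\tup{y,U}}$. Then
\begin{equation}\label{eq:unit}
  m\,s\,y=Fy \qquad\text{and}\qquad m\,x\,s=Fx .
\end{equation}
One may picture $Fy$ as the sequence $\dots s\,s\,y\,s\,s\dots$ taken up to
shifts. When $y=s$, a neighbour of $y$ can take over the role of the argument.
\end{example}

Something like~\eqref{eq:unit} turns out to be unavoidable. To exploit it, we
construct a fixed point of the shape
\[ X \;=\; m\,s_0\,(m\,s_1\,(m\,s_2\,\cdots)), \]
where $s_0,s_1,\dots$ are the stages of a conversion that starts at $s$ and is
produced by a machine. Suppose that $X=s$. The machine finds this conversion
and replays it. It then unfolds $X$ down to a stage $s_N$ that lies beyond the
end of its own run, and uses~\eqref{eq:unit} to convert $X$ into $s_N$. We
arrange for $s_N$ to be equal to any fixed point we please.

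This argument is circular, so we must control where its loops pass. Our way of
doing so resembles the coinductive treatment of infinitary rewriting by
Endrullis, Hansen, Hendriks, Polonsky and Silva~\cite{EHHPS}. They split a
derivation into a coinductive layer, which may loop, and an inductive layer,
which has to be well-founded. We make a corresponding split for conversions.
Our coinductive layer is an \emph{invariant} of a machine. Like a post-fixed
point, it is verified one step at a time, it may refer to itself, and it
assumes nothing about termination. It already yields $FX=X$. Our inductive
layer is the \emph{finite run} of the machine. The run relies only on
equations that hold independently of it.

\subsection*{Related Work}
Intrigila and Biasone~\cite{IB} proved Theorem~\ref{thm:main} for terms that
have a fixed point in normal form. Manzonetto, Polonsky, Saurin and
Simonsen~\cite{MPSS} proved the variant in which open fixed points are
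counted, gave sufficient conditions in the closed case, and showed that the
property fails in every sensible $\lambda$-theory. Intrigila and
Statman~\cite{IS} constructed a recursively enumerable $\lambda$-theory that
has the property, and a $\lambda$-theory that lacks it although it has the
range property. The closed case is harder than the open one because of the
terms of Plotkin~\cite{Plotkin}, which identify closed arguments without
erasing them. Example~\ref{ex:shift} is in their spirit.

The two layers of the argument are loosely analogous to those of~\cite{EHHPS}.
Several other ingredients are classical. The self-reference resembles the
Henkin sentence treated by L\"ob~\cite{Lob}, and the telescoping in
Section~\ref{sec:lob} is a finite form of the Eilenberg swindle. Presenting
combinatory logic as a semigroup goes back to Church~\cite{Church}, and
undoing a computation from its history to Lecerf and Bennett~\cite{Bennett}.
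Our recodings are the shift equivalences of Williams~\cite{Williams}. In
Section~\ref{sec:recode} we use the familiar product of a typed term with a
tree automaton, together with coercions as in normalisation by
evaluation~\cite{BS}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:run} introduces
machines and invariants, and Section~\ref{sec:stream} turns invariants into
streams. Section~\ref{sec:lob} contains the self-referential argument.
Sections~\ref{sec:tame} and~\ref{sec:recode} derive a general form
of~\eqref{eq:unit} for a class of fixed points that we call tame.
Section~\ref{sec:main} forces our fixed point to be tame and completes the
proof.

\section{Preliminaries}\label{sec:prelim}

Our reference for the $\lambda$-calculus is~\cite{Bar}. We write $=$ for
$\beta$-convertibility, $\equiv$ for syntactic identity and $\red$ for
reduction. An equation with free variables is a conversion between open terms.
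Fixed points are closed and are counted modulo $=$.

We use $\f I$, $\f{true}$, $\f{false}$ and $f\circ g\equiv\lambda x.f(gx)$ as
usual. Tuples are $\tup{M_0,\dots,M_n}\equiv\lambda p.pM_0\cdots M_n$, and
$\pi_iM$ abbreviates $M(\lambda x_0\dots x_n.x_i)$. On pairs we also write
$\f{hd}$ and $\f{tl}$ for $\pi_0$ and $\pi_1$, and we put
$y[t]\equiv\f{hd}(\f{tl}^t y)$.

Words over an alphabet $\{1,\dots,N\}$ are encoded by
$\nil\equiv\lambda z_0\dots z_N.z_0$ and
$a{\cdot}l\equiv\lambda z_0\dots z_N.z_al$. If $\alpha$ is a word, then
$\alpha l$ is $l$ with $\alpha$ prefixed. A function defined by case analysis
and a fixed point combinator satisfies its defining equations with
\emph{variables} for the tails. Numerals are words over the letter $1$, so
$0\equiv\nil$ and $k+1\equiv1{\cdot}k$. We need two kinds of iteration, both
written as abstractions over $x$:
\[ f^0x=f^{[0]}x=x,\qquad f^{k+1}x=f(f^kx),\qquad f^{[k+1]}x=f^{[k]}(fx). \]

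Besides the Church--Rosser theorem we use the following facts.
\begin{enumerate}[(F1)]
\item \emph{Range property}~\cite[20.2.5]{Bar}. For closed $M$, the set
  $\{MN\mid N\text{ closed}\}$ is a singleton or infinite modulo $=$.
\item \emph{Recursion theorem}~\cite[6.5.9, 8.1.6]{Bar}. Let
  $\psi_0,\dots,\psi_n$ be partial computable maps on closed terms. Then we
  can compute a closed $E$ such that $\pi_iE=\psi_i(E)$ whenever $\psi_i(E)$
  is defined.
\item \emph{Curry's axioms}~\cite[\S7.3]{Bar}. Every closed term equals an
  applicative combination of $\f S$ and $\f K$. On such combinations, $=$ is
  the congruence generated by the rules for $\f S$ and $\f K$ and finitely
  many closed equations.
\end{enumerate}

We shall need to know that certain terms do not generate every normal form.

\begin{definition}\normalfont
A \emph{type system} is a finite set of types. Each is declared to be an atom,
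an arrow $A\to B$, or a data type $(\vec A_1\mid\dots\mid\vec A_n)$.
Declarations may be recursive, but there is no infinite sequence of arrows in
which each is the target of the previous one. The typing rules are those of
simple types, together with the following, where
$D=(\vec A_1\mid\dots\mid\vec A_n)$:
\begin{enumerate}[(i)]
\item if $\vec M:\vec A_i$ and $\vec z$ is fresh, then
  $\lambda z_1\dots z_n.z_i\vec M:D$;
\item a term of type $D$ has every available type
  $(\vec A_1\to B)\to\dots\to(\vec A_n\to B)\to B$;
\item finitely many closed normal forms, called \emph{opaque}, have atomic
  types.
\end{enumerate}
A term is \emph{typable} if it has a type in some type system.
\end{definition}

Booleans, words, tuples and streams are data types. Curry's fixed point
combinator at type $B$ is typed using $A=A\to B$. Hence ordinary monomorphic
functional programs are typable. Let $Z_k\equiv\lambda x_1\dots x_k.x_1$.

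\begin{lemma}\label{lem:thin}
Fix a type system. For all large $k$, no reduct of a typed term contains $Z_k$.
\end{lemma}
\begin{proof}
Types are preserved by reduction, because an abstraction typed by (i) and then
(ii) can be retyped by the abstraction rule. For large $k$, the term $Z_k$ is
not part of an opaque term, and none of its subterms is typed by (i) or (iii).
Its type would therefore begin with $k$ arrows, and the length of such a
sequence is bounded.\qed
\end{proof}

\section{Conversions Along a Run}\label{sec:run}

\subsection{Conversion as Word Rewriting}

For a word of closed terms let
$\den{a_1\dots a_n}\equiv\lambda k.a_n(\cdots(a_1k))$. A relation $w\sim w'$
is \emph{valid} if $\den w=\den{w'}$. We take four \emph{generators}:
\[ \f B\equiv\lambda kxy.k(xy),\qquad \f T\equiv\lambda kg.gk,\qquad
   [\f S]\equiv\lambda k.k\f S,\qquad [\f K]\equiv\lambda k.k\f K. \]
For $\f{SK}$-combinations let $[MN]$ be the word $\f B[M][N]$. Then
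$\den{[M]}=\lambda k.kM$.

\begin{lemma}\label{lem:words}
There is a congruence $\sim$ on words of generators, generated by finitely
many valid relations, such that $M=N$ implies $[M]\sim[N]$.
\end{lemma}
\begin{proof}
Every closed abstraction is denoted by a word $\f T[M]$. Choose words $C$,
$K$, $W$ denoting $\lambda kxy.kyx$, $\lambda kx.k$, $\lambda kx.kxx$. For each
generator $a$ choose a word $\varphi(a)$ denoting $\lambda kx.a(kx)$, and
extend $\varphi$ to a homomorphism. We obtain
\[ \begin{array}{ll@{\qquad}ll}
(1)&[M]w\sim\varphi(w)[M], &(2)&\varphi([M])\sim C[M],\\
(3)&K[M]\sim\varepsilon, &(4)&W[M]\sim[M][M]
\end{array} \]
by induction on $M$. For $M\in\{\f S,\f K\}$, with $w$ a generator, we take
them as relations. The induction steps for (1), (2) and (3) use the valid
relations
\[ \f B\,\varphi(\varphi(a))\sim\varphi(a)\,\f B,\qquad
   \varphi(\f B)\,C\,\varphi(C)\sim C\,\f B,\qquad K\,\f B\sim KK . \]
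From (1) and (2) we get $[N][M]\sim C[M][N]$. Moreover, (1), (3) and (4) give
$[M]\sim\eta[M]$, where $\eta=\varphi(K)W$ denotes $\lambda kx.kx$.

Now consider a scheme built from generators and blocks $[M_1],\dots,[M_n]$ for
which (1)--(4) hold. We can move the generators to the left, and permute,
merge and insert blocks. This brings the scheme to the form
$w[M_1]\cdots[M_n]$ with $w$ independent of the $M_i$. We may let $w$ end in
$\varphi^{n-1}(\eta)$, so that
$\den w=\lambda k\vec x.\den w k\vec x$. All these manipulations are also
valid when $[M_i]$ is read as $\lambda k.kx_i$. So if two schemes agree under
that reading, a single valid relation $w\sim w'$ proves all their instances.
This gives the induction step for (4), and then the rules for $\f S$ and
$\f K$. Finally we add the closed equations of (F3).\qed
\end{proof}

\subsection{Machines and Invariants}

\begin{definition}\normalfont
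A \emph{machine} has finitely many states, among them $\f{in}$ and $\f{out}$,
and three stacks. It has finitely many instructions of the forms
\[ \begin{array}{l@{\qquad}l}
\text{move:} & q(\alpha l,r,\gamma c)\to q'(l,\alpha'r,\gamma'c),\\
\text{turn:} & q(\nil,r,\gamma c)\to q'(r,\nil,\gamma'c),\\
\text{link:} & q(\nil,\nil,\gamma c)\to q'(\nil,\nil,\gamma'c),
\end{array} \]
where $\alpha,\alpha',\gamma,\gamma'$ are words and $l,r,c$ are variables.
There is also one \emph{final link}
$q(\nil,\nil,\gamma\,\nil)\to\f{out}(\nil,\nil,\nil)$, and no other
instruction mentions $\f{out}$. The first arguments of two instructions that
leave the same state have no common instance. The machine \emph{halts} if it
reaches $\f{out}$ from $\f{in}(\nil,\nil,\nil)$.
\end{definition}

Given terms $f_q$ and an expression $A=q(l,r,c)$, we write $f(A)$ for
$f_q\,l\,r\,c$.

\begin{definition}\normalfont
An \emph{invariant} is a family $(f_q)$ of terms, possibly with further free
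variables, such that $f(A)=f(A')$ for every instruction $A\to A'$. We write
$M\approx N$ if some invariant satisfies
$f_{\f{in}}\,\nil\,\nil\,\nil=M$ and $f_{\f{out}}\,l\,r\,c=N$ for fresh
$l,r,c$. We write $\approx^d$ for a chain of $d$ such steps.
\end{definition}

The relation $\approx$ contains $=$ and respects it on both sides. It is
closed under substitution. Several steps can be performed \emph{simultaneously}
in one context, by putting their invariants into that context. If the machine
halts, then $M\approx N$ implies $M=N$. In the next proposition only (i)
says anything about halting.

\begin{proposition}\label{prop:machine}
From closed terms $e,M,N$ we can compute a machine and closed terms
$\kappa,\zeta$ with the following properties.
\begin{enumerate}[(i)]
\item If $e=\f{true}$ and $M=N$, then $\kappa$ equals a numeral $k$ and the
  machine halts after $3k$ steps.
\item $M\approx N$.
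\item $\f{true}\approx\zeta$ by a typable Boolean invariant. If $e$ equals
  $\f{true}$ or $\f{false}$, then $\zeta=e$.
\item Suppose that $a(k+1)=h\,k\,(ak)$ and $a'(k+1)=h\,k\,(a'k)$ for a
  variable $k$. If $a0\approx a'0$, then $a\kappa\approx^3a'\kappa$.
\item $f^{[\kappa]}\approx f^\kappa$ and
  $(f\circ f)^\kappa\approx f^\kappa\circ f^\kappa$.
\item There are terms $U_q$, with a free variable $u$, such that
  $U(A)y=u(U(A')y)$ for every instruction $A\to A'$,
  $U_{\f{in}}\,\nil\,\nil\,\nil\,y=(u^\kappa)^3y$ and
  $U_{\f{out}}\,l\,r\,c\,y=y$. Moreover $(u^\kappa)^3y=uy'$ for some term $y'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $M$ and $N$ are $\f{SK}$-combinations. The machine is built
in three stages. The first two do not use the third stack.

\emph{The forward machine.} Regard the two stacks as a tape with the head
between them. A move advances the head and rewrites, inserts or deletes
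letters. A turn reverses the direction at the end of the tape. Such a device
can simulate any Turing machine, using moves that pop at most one letter. The
tape holds generators and scratch letters. Each state carries a direction and
a word of generators, its \emph{buffer}. The \emph{content} of a configuration
is the tape with the buffer inserted at the head and the scratch letters
dropped.

The machine leaves its initial state $0$ by a link, with buffer $[M]$, and
never returns to it. Using scratch letters, it searches for a conversion from
$e$ to $\f{true}$ or $\f{false}$. On $\f{false}$ it enters a state $\f{no}$
without instructions. On $\f{true}$ it passes for good to a set of \emph{late}
states. There it searches for a derivation of $[M]\sim[N]$ and carries it out
on the content, applying each relation inside the buffer. All other
instructions preserve the content. Finally it collects $[N]$ in the buffer,
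turns, and enters a state $h$, where it pops scratch letters and pushes
nothing. By inserting states and empty moves we ensure that at most one turn
or link enters each state.

\emph{The mirror.} Let every move also push its own name, a new letter, on top
of $\alpha'$. Let $*$ be one more letter. For each state $q$ that pops letters
add the moves $q(n\,l,r)\to q(l,{*}\,n\,r)$, where $n$ is a name or $*$. These
skip the new letters. For $A=q(l,r)$ put $\bar A=\bar q(r,l)$, where $\bar q$
is a new state and $\bar{\bar q}=q$. For each instruction $A\to A'$ add
$\bar{A'}\to\bar A$, and add the turn $h(\nil,r)\to\bar h(r,\nil)$. The names
make the resulting machine $\mathcal C$ deterministic. Under the hypotheses of
(i), it runs forwards to $h$ and then backwards to $\bar0(\nil,\nil)$.

Define terms $\f{rem}_q$ by recursion and case analysis on the first stack, so
that $\f{rem}_{\bar0}\,l\,r=0$ and $\f{rem}(A)=\f{rem}(A')+1$ for every
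instruction $A\to A'$. Put $\f{el}(A)=\f{rem}(\bar A)$. Then
$\f{el}(A')=\f{el}(A)+1$. These terms express the remaining and the elapsed
time. Let $\kappa\equiv\f{rem}_0\,\nil\,\nil$. The pair $(\f{rem},\f{el})$
equals $(\kappa,0)$ at $0(\nil,\nil)$ and $(0,\kappa)$ at $\bar0(\nil,\nil)$.

\emph{The counter.} Our machine consists of three copies of $\mathcal C$ in
series. The state $\bar0$ of one copy is identified with the state $0$ of the
next, and counts as a state of the latter. The third stack is a numeral. Every
instruction of the first copy adds $2$ to it, and every instruction of the
other two copies subtracts $1$. The last link is restricted to $c=\nil$.
This gives (i). An invariant of $\mathcal C$ yields an invariant of the whole
machine: use it on the first copy, and use its value at $\bar0(\nil,\nil)$
everywhere else.

(ii) On forward states take $\den{\text{content}}\,\f I$, computed by one fold
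over each stack. This is invariant because the relations are valid. After the
turn that leads to $h$, omit the fold over $r$. We may do so because that turn
leaves $r=\nil$, and no generator is pushed afterwards. The value at
$h(\nil,r)$ is then $N$. On mirror states take the constant $N$.

(iii) On forward states define $o_q$ as follows. It is constantly $\f{false}$
at $\f{no}$ and constantly $\f{true}$ at late states. Elsewhere it is defined
by the recursion $o(A)=o(A')$. Let $\zeta\equiv o_0\,\nil\,\nil$. The invariant
is $\f{true}$ on forward states and $o(\bar A)$ on mirror states.

(iv) By pairing $ak$ and $a'k$ with $k$, we may assume that the recurrence is
$a(k+1)=h(ak)$. The invariant $h^{[\f{el}]}(a\,\f{rem})$ gives
$a\kappa\approx h^{[\kappa]}(a0)$. The hypothesis gives
$h^{[\kappa]}(a0)\approx h^{[\kappa]}(a'0)$. The invariant
$h^{[\f{rem}]}(a'\,\f{el})$ gives $h^{[\kappa]}(a'0)\approx a'\kappa$.

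(v) For the first claim use $f^{[\f{rem}]}\circ f^{\f{el}}$. For the second
use, on the three copies,
\[ f^{[c]}\circ(f\circ f)^{\f{rem}},\qquad f^{[c]}\circ f^{\f{el}},\qquad
   f^{[c]}\circ f^{\f{el}}\circ f^\kappa . \]

(vi) On copy $i\in\{1,2,3\}$ take
$u^{\f{rem}}\circ(u^\kappa)^{3-i}$. The last claim follows from the first
link.\qed
\end{proof}

\section{Streams That Replay a Run}\label{sec:stream}

Fix a machine from Proposition~\ref{prop:machine}. We store the values of an
invariant in an infinite table, indexed by configurations. One step of the
machine then becomes a rearrangement of the table. Define
\[ \begin{array}{l}
\f{Tree}\,g=\tup{g\,\nil,\ \f{Tree}(\lambda l.g(1{\cdot}l)),\ \dots,\
  \f{Tree}(\lambda l.g(N{\cdot}l))},\\[2pt]
\f{sel}\ \nil\ T=\pi_0T,\qquad \f{sel}\,(a{\cdot}l)\,T=\f{sel}\ l\ (\pi_aT),\\[2pt]
\f{Tab}\,g\equiv\lambda jk.\,\f{Tree}(\lambda l.\,j(\f{Tree}(\lambda r.\,
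  k\,l\,r\,(\f{Tree}(\lambda c.\,g\,l\,r\,c))))),\\[2pt]
\f{get}(l,r,c)\,T\equiv\f{sel}\ l\ (T\,(\f{sel}\ r)\,(\lambda l'r'.\f{sel}\ c)),
\end{array} \]
where $\f{sel}$ abstracts both of its arguments. For a path $\alpha$ let
$\pi_\alpha$ perform the projections along $\alpha$. Let
$\f{put}_\alpha\,T\,T'$ rebuild the tuples along $\alpha$ with $T'$ at the end,
taking all other components from $T$. Then
\[ \pi_\alpha(\f{Tree}(\lambda l.gl))=\f{Tree}(\lambda l.g(\alpha l)), \]
and $\f{put}_\alpha\,T\,(\pi_\alpha T)=T$ for $T=\f{Tree}\,g$. The latter also
holds for paths that end in $0$.

Let $M$ and $f_{i,q}$ be arbitrary terms, where $1\le i\le d$ and $q$ is a
state. We use tuples $y$ with components $y_{i,q}$. Put
\[ v\equiv\tup{\f{Tab}\,f_{i,q}}_{i,q},\qquad
   Q_i\,y=\f{get}(\nil,\nil,\nil)\,y_{i,\f{in}},\qquad Q\equiv Q_1 . \]
We define $u\equiv\lambda y.\tup{(uy)_{i,q}}_{i,q}$ by giving its components.
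For $q\ne\f{out}$, the component is $\lambda jk.T$. Here $T$ arises from
$\f{Tab}\,f_{i,q}\,j\,k$ by one $\f{put}$ for each instruction from $q$ to a
state $q'$:
\[ \begin{array}{l@{\quad}c@{\quad}l}
 &\text{path}&\text{new entry}\\[2pt]
\text{move}&\alpha& y_{i,q'}\,(j\circ\pi_{\alpha'})\,
   (\lambda lr.\,k^\sharp(\alpha l)(\f{pop}^{|\alpha'|}r))\\[2pt]
\text{turn}&0& j\,(y_{i,q'}\,\pi_0\,(\lambda lr.\,k^\sharp\,\nil\,l))\\[2pt]
\text{link}&0& j\,(\f{put}_0\,T_0\,(\pi_0(y_{i,q'}\,\pi_0\,
   (\lambda lr.\,k^\sharp\,\nil\,\nil))))
\end{array} \]
In this table $\f{pop}$ removes one letter, and
\[ \begin{array}{l}
k^\sharp\,l\,r=\lambda T.\,k\,l\,r\,
  (\f{put}_\gamma\,(\f{Tree}(\lambda c.f_{i,q}\,l\,r\,c))\,(\pi_{\gamma'}T)),\\[2pt]
T_0\equiv\f{Tree}(\lambda r.\,k\,\nil\,r\,(\f{Tree}(\lambda c.f_{i,q}\,\nil\,r\,c))).
\end{array} \]
For the final link, the paths $\gamma$ and $\gamma'$ are replaced by $\gamma0$
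and $0$. The remaining components are constant tables:
\[ (uy)_{i,\f{out}}=\f{Tab}(\lambda lrc.\,Q_{i+1}(uy))\quad(i<d),\qquad
   (uy)_{d,\f{out}}=\f{Tab}(\lambda lrc.M). \]
This is not circular, since $Q_{i+1}$ reads a component that is already
defined. Finally put
\[ \f{Str}\,y=\tup{Qy,\ \f{Str}(uy)},\qquad \mathcal S(f,M)\equiv\f{Str}\,v . \]

\begin{lemma}\label{lem:table}
\begin{enumerate}[(i)]
\item Suppose that $(f_{i,q})_q$ witnesses $M_{i-1}\approx M_i$ for each $i$,
  and that $M=M_d$. Then $uv=v$ and $Qv=M_0$. Hence $S=\tup{M_0,S}$ for
  $S\equiv\mathcal S(f,M)$.
\item For arbitrary $f$ and $M$, and every number $m\ge3(d+1)$, we have
  $Q((u^\kappa)^my)\approx M$.
\item If $d=1$ and the machine halts, then $\mathcal S(f,M)[t]=M$ for all
  large $t$, again for arbitrary $f$ and $M$.
\item If $M$ has type $A$ and the $f_{i,q}$ map three words to $A$, then
  $\mathcal S(f,M)$ is typable as a stream over $A$.
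\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show that for $y\equiv v$ every new entry equals the entry it replaces.
For a move, the new entry is
\[ \f{Tree}(\lambda l.\,j(\f{Tree}(\lambda r.\,k^\sharp(\alpha l)\,r\,
   (\f{Tree}(\lambda c.f_{i,q'}\,l\,(\alpha'r)\,c))))). \]
By invariance,
$f_{i,q'}\,l\,(\alpha'r)(\gamma'c)=f_{i,q}(\alpha l)\,r\,(\gamma c)$. So the
$\f{put}$ inside $k^\sharp$ changes nothing, and the entry equals
$\pi_\alpha(\f{Tab}\,f_{i,q}\,j\,k)$. For a turn, the new entry is
\[ j(\f{Tree}(\lambda l.\,k^\sharp\,\nil\,l\,
   (\f{Tree}(\lambda c.f_{i,q'}\,l\,\nil\,c)))), \]
which equals $jT_0=\pi_0(\f{Tab}\,f_{i,q}\,j\,k)$ for the same reason. For a
link we get $j(\f{put}_0\,T_0\,(\pi_0T_0))=jT_0$. It follows that
$Q_i(uv)=Q_iv=M_{i-1}$, which settles the components $(i,\f{out})$ as well.

(ii) For $A=q(l,r,c)$ write $y_i(A)$ for $\f{get}(l,r,c)\,y_{i,q}$. When $k$
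is $\lambda l'r'.\f{sel}(\gamma c)$, we have
$k^\sharp\,l\,r=\f{sel}(\gamma'c)$. Also
$\f{sel}\,r\circ\pi_{\alpha'}=\f{sel}(\alpha'r)$ and $\pi_0=\f{sel}\,\nil$.
Substituting into the three entries gives
\begin{equation}\label{eq:step}
  (uy)_i(A)=y_i(A')\qquad\text{for every instruction }A\to A',
\end{equation}
with $y$ a variable. Let $U\equiv(u^\kappa)^3$ and
$P_iy=y_i(\f{out}(\nil,\nil,\nil))$. By~\eqref{eq:step} and
Proposition~\ref{prop:machine}(vi), the terms $(U(A)y)_i(A)$, with the constant
$P_iy$ at $\f{out}$, form an invariant. Hence $Q_i(Uy)\approx P_iy$.

Since $Uy=uy'$ for some $y'$, the term $Uy$ equals a tuple whose component
$(i,\f{out})$ is the constant table with value $Q_{i+1}(Uy)$, for $i<d$. Let
$U'y$ arise by replacing these values with $P_{i+1}y$. Then $U\approx U'$.
Moreover $P_i(U'y)=P_{i+1}y$ for $i<d$, and $P_d(U'y)=M$. So a single
simultaneous step gives
\[ Q(U(U^dy))\approx P_1(U'^{\,d}y)=M . \]

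(iii) By~\eqref{eq:step}, $Q(u^ty)=P_1(u^{t-3k}y)=M$ for $t>3k$, where $3k$ is
the length of the run.

(iv) Let $\mathit{Tr}$ be the data type of trees over $A$, and $W$ that of
words. Give every table the type
$(\mathit{Tr}\to A)\to(W\to W\to\mathit{Tr}\to A)\to\mathit{Tr}$.\qed
\end{proof}

In (ii), a chain of $d$ steps is evaluated in one step. This is what allows a
chain to contain its own evaluation.

\section{A Self-Fulfilling Fixed Point}\label{sec:lob}

\begin{theorem}\label{thm:lob}
Let $X,\Phi,L,b_0,b_1$ be closed terms and $G\equiv\Phi L$. Suppose that
\[ Xy=\Phi\,y[0]\,(X(\f{tl}\,y)),\qquad Gb_0=b_0,\qquad Gb_1=b_1 . \]
Let $n$ be a number, let $e,p,D,T$ be arbitrary closed terms, and put
$b\equiv p\,b_0b_1$. From these data we can compute a closed term $S$ with
$S=\tup{L,S}$ that has the following properties.
\begin{enumerate}[(i)]
\item If $e=\f{false}$ and $L$ equals a closed typable term, then $S$ equals a
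  closed term that is typable as a stream.
\item Suppose that $e=\f{true}$, that $p$ equals $\f{true}$ or $\f{false}$,
  and that
  \begin{equation}\label{eq:hyp}
  D(XS)=L,\quad Xy=T\,y\;y[0]\cdots y[n{-}1],\quad T\,S\,(Db)\cdots(Db)=b .
  \end{equation}
  Then $XS=b$.
\end{enumerate}
\end{theorem}

Note that $XS$ is a fixed point of $G$, whatever $e,p,D,T$ are.

\begin{proof}
\emph{The terms.} We use a machine from Proposition~\ref{prop:machine} for $e$,
and the terms $u,v,Q,\f{Str}$ and $S\equiv\mathcal S(f,M)$ of
Section~\ref{sec:stream} for $d=25$. The equation given to the machine, and
the terms $f$ and $M$, are specified below. Put $w\equiv u^{128}$ and
$\hat G\equiv G^{128}$, and define
\[ \begin{array}{l@{\qquad}l}
Y\equiv\lambda y.X(\f{Str}\,y), &
By=\Phi(Qy)\circ\Phi(Q(uy))\circ\dots\circ\Phi(Q(u^{127}y)),\\[2pt]
\Psi\equiv\lambda hy.\,By\,(h(wy)), &
\Gamma_k\,y\,x=\Psi^k(\lambda y'.T(\f{Str}\,y')(Dx)\cdots(Dx))\,y,\\[2pt]
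\ell_0\equiv\lambda hx.\,\hat G(h\,v\,x), &
\ell_1\equiv\lambda hx.\,Bv\,(h\,(wv)\,x),\\[2pt]
N_0\,\ell\,g\,x=x, &
N_{k+1}\,\ell\,g\,x=g(\ell\,\Gamma_k\,(N_k\,\ell\,(g\circ\hat G)\,x)).
\end{array} \]
Then $\Psi Y=Y$ and $\Gamma_{k+1}\,v\,x=\ell_1\Gamma_k\,x$. Let
$c\equiv N_\kappa\,\ell_0\,\f I\,b$. Consider the five equations
\begin{equation}\label{eq:five}
\begin{array}{c}
L=D(XS),\qquad
Y=\lambda y.T(\f{Str}\,y)(Qy)\cdots(Q(u^{n-1}y)),\qquad \zeta=\f{true},\\[2pt]
\ell_1=\ell_0,\qquad
\lambda g.\,g(\Gamma_0\,v\,b)=\lambda g.\,p\,(gb_0)(gb_1).
\end{array}
\end{equation}
We do not assume that they hold. We give the machine the pair
$\pi_0E,\pi_1E$, for a closed term $E$. The whole construction is computable
from $E$. So by (F2) we may choose $E$ such that $\pi_0E$ and $\pi_1E$ equal
the tuples of left-hand and right-hand sides of~\eqref{eq:five}. By
Proposition~\ref{prop:machine}(ii), each of the five equations then holds with
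$\approx$ in place of $=$.

We now show that $XS\approx^{23}c$, assuming only that $M=\zeta(Dc)L$.

\emph{Unfolding.} Put
\[ ak=\lambda y.\,\Psi^k\bigl(\lambda y'.\,T(\f{Str}\,y')\,(Q(w^{[k]}y))\cdots
   (Q(u^{n-1}(w^{[k]}y)))\bigr)\,y . \]
Then $a(k+1)=\Psi(ak)$. The constant sequence $Y$ satisfies the same
recurrence, and $Y\approx a0$ by~\eqref{eq:five}. So
Proposition~\ref{prop:machine}(iv) gives $XS=Yv\approx^3a\,\kappa\,v$.

\emph{Evaluating.} Both $u^i\circ w^{[k]}$ and $w^{[k]}\circ u^i$ satisfy the
recurrence $x\mapsto x\circ w$. Using Proposition~\ref{prop:machine}(iv) and
(v), Lemma~\ref{lem:table}(ii) with $128\ge3\cdot26$, and~\eqref{eq:five}, we
get
\[ \begin{array}{rl}
Q(u^i(w^{[\kappa]}v))&\approx^3Q(w^{[\kappa]}(u^iv))\approx Q(w^\kappa(u^iv))\\[2pt]
&\approx^7Q((u^\kappa)^{128}(u^iv))\approx\zeta(Dc)L\approx Dc .
\end{array} \]
We do this for all $i<n$ at once and obtain
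$XS\approx^{16}\Gamma_\kappa\,v\,c$.

\emph{Telescoping.} Put
\[ a_1k=\lambda gx.\,g(\Gamma_k\,v\,(N_k\,\ell_0\,g\,x)),\qquad
   a_2k=\lambda gx.\,N_k\,\ell_1\,g\,(g(\hat G^k(\Gamma_0\,v\,x))). \]
Then $a_10=a_20$. Unfolding the definitions shows that both sequences satisfy
\[ a_i(k+1)=\lambda gx.\,g(\ell_1\,\Gamma_k\,(a_i\,k\,(g\circ\hat G)\,x)). \]
Therefore
\[ \begin{array}{rl}
\Gamma_\kappa\,v\,c=a_1\,\kappa\,\f I\,b
 &\approx^3N_\kappa\,\ell_1\,\f I\,(\hat G^\kappa(\Gamma_0\,v\,b))\\[2pt]
 &\approx N_\kappa\,\ell_0\,\f I\,(p\,(\hat G^\kappa b_0)(\hat G^\kappa b_1))
  \approx^3c .
\end{array} \]
The middle step uses the last two equations of~\eqref{eq:five}. The last step
compares $\hat G^kb_i$ with the constant sequence $b_i$. So $XS\approx^{23}c$.

\emph{Closing the loop.} We now have a chain of length $25$:
\begin{equation}\label{eq:chain}
  L\;\approx\;\zeta LL\;\approx\;\zeta(D(XS))L\;\approx^{23}\;\zeta(Dc)L .
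\end{equation}
The first invariant is that of Proposition~\ref{prop:machine}(iii), applied to
$L$ and $L$. All the others have the form $\lambda lrc.\,\zeta(\cdots)L$. They
are explicit terms in $f$ and $M$. With a fixed point combinator, choose $f$
and $M$ simultaneously so that $f$ equals this family of invariants and
$M=\zeta(Dc)L$. The verification of~\eqref{eq:chain} used neither $uv=v$ nor
any property of $f$. So Lemma~\ref{lem:table}(i) applies, and gives $uv=v$,
$Qv=L$ and $S=\tup{L,S}$.

(i) Here $\zeta=\f{false}$. So $M=L$, and all invariants after the first equal
$\lambda lrc.L$. Lemma~\ref{lem:table}(iv) applies.

(ii) Here the equations~\eqref{eq:five} are true. The fourth follows from
$uv=v$ and $Qv=L$, the third from $e=\f{true}$, and the others
from~\eqref{eq:hyp}. Hence the machine halts, $\kappa$ equals a numeral, and
$XS=c$. Furthermore $\hat Gb=b$, and by induction $\Gamma_k\,v\,b=b$ for every
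numeral $k$. So $c$ is a finite composition of maps that fix $b$, applied to
$b$. Thus $c=b$.\qed
\end{proof}

\section{Tame Fixed Points}\label{sec:tame}

From now on, $F$ is a closed term with finitely many fixed points.

\begin{definition}\normalfont
A closed term $G$ is a \emph{recoding} of $F$ via closed terms $(R,H)$ if, for
some number $a$,
\[ F\circ R=R\circ G,\qquad G\circ H=H\circ F,\qquad
   R\circ H=F^a,\qquad H\circ R=G^a . \]
\end{definition}

Recodings compose. The terms $R$ and $H$ induce mutually inverse bijections
between the fixed points of $G$ and those of $F$. Let
\[ \begin{array}{c}
A_z(\sigma)\equiv\f{hd}(\pi_0\sigma)\;z\;\f I\;(\f{hd}(\pi_1\sigma)),\qquad
\f{next}(\sigma)\equiv\tup{\f{tl}(\pi_0\sigma),\f{tl}(\pi_1\sigma)},\\[2pt]
\omega_z\equiv\lambda\sigma x.\,A_z(\sigma)\,(x\;\f{next}(\sigma)\;x).
\end{array} \]
If $Z$ is a normal form, then so is $\omega_Z$.

\begin{definition}\normalfont
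A fixed point $s$ of $F$ is \emph{tame} if there are a recoding $G$ via
$(R,H)$ and a closed term $\sigma$, typable as a pair of streams, such that
\[ \f{next}(\sigma)=\sigma,\qquad A_z(\sigma)=G,\qquad
   s=R(\omega_{\f I}\,\sigma\,\omega_{\f I}). \]
\end{definition}

In this situation $\omega_Z\,\sigma\,\omega_Z$ is a fixed point of $G$ for
every closed $Z$. By (F1), $R(\omega_Z\,\sigma\,\omega_Z)=s$ for all closed
$Z$.

Let $s_1,\dots,s_h$ be the tame fixed points, with witnesses
$G_i,R_i,H_i,\sigma_i$. For each $i$ choose two \emph{seeds} $t_i$ and $t_i'$
of the form $\omega_{Z_k}\sigma_i\,\omega_{Z_k}$. We take the $2h$ indices $k$
distinct, and so large that none of these $Z_k$ occurs in a reduct of any
$\f{next}^r(\sigma_i)$. This is possible by Lemma~\ref{lem:thin}. Note that
$t_i=t_i'=H_is_i$.

\begin{definition}\normalfont
Let $t\equiv\omega\,\sigma\,\omega$ be a seed. A \emph{$t$-bud} in a term is an
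occurrence of $P\,V\,P$, where $V$ is a reduct of some $\f{next}^r(\sigma)$,
and $P$ is either $\omega$ or the variable $x$ of an enclosing redex
$(\lambda x.N)\,\omega$.
\end{definition}

Distinct buds are disjoint, even when they belong to different seeds. Indeed,
$V$ is closed and contains no $\omega$ of any seed, and $\omega$ is closed and
contains no redex. Replacing a bud by another term leaves the other buds buds.
Replacing a $t$-bud by $t$ does not change the term modulo $=$.

Consider a term $M$ in which some $t$-buds are marked, each with a number, its
\emph{age}. Let $G$ be the recoding that belongs to $t$. We write $M[g]$ for
the result of replacing all marked buds by $g$. We write $M\{y\}_j$ for the
result of replacing those of age $d$ by $G^{j-d}y$.

\begin{lemma}\label{lem:bud}
If $M\red M'$, then some $t$-buds of $M'$ can be marked so that
$M\{y\}_j=M'\{y\}_j$ for fresh $y$ and all large $j$. In particular,
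$M[g]=M'[g]$ for every fixed point $g$ of $G$.
\end{lemma}
\begin{proof}
Consider one step. If it lies outside the marked buds, or inside the part $V$
of one, mark the descendants, which are again buds. Otherwise it takes a marked
bud $\omega V\omega$ of age $d$ to
\[ (\lambda x.\,A_{Z_k}(V)\,(x\;\f{next}(V)\;x))\,\omega . \]
Mark $x\;\f{next}(V)\;x$ with age $d+1$, and use $A_{Z_k}(V)=G$.\qed
\end{proof}

The next lemma is the general form of~\eqref{eq:unit}. When a term carries one
marking for each seed $t_i$, we write $M[g]_i$ for replacing the $i$-th.

\begin{lemma}\label{lem:absorb}
For some $j\ge1$, a reduct $M$ of $F^jy$ has markings by $t_i$-buds,
$1\le i\le h$, such that
\[ M[H_ib]_i\,[y:=s_i]=b\qquad\text{for every fixed point $b$ of $F$.} \]
\end{lemma}
\begin{proof}
Fix $i$. As $R_it_i=s_i=R_it_i'$, these two terms have a common reduct $W$.
Mark $t_i$ in the first and $t_i'$ in the second, with age $0$.
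Lemma~\ref{lem:bud} gives two disjoint markings of $W$. Let $W_i$ arise from
$W$ by replacing each marked $t_i'$-bud of age $d$ with $G_i^{r-d}(H_iy)$,
where $r$ is large. Then
\[ W_i=R_i(G_i^r(H_iy))=F^{r+a}y, \]
where $R_i\circ H_i=F^a$. The term $W_i$ still carries the marked $t_i$-buds.
Since $G_i^{r-d}(H_is_i)=t_i'$, we have
\[ W_i[H_ib]_i\,[y:=s_i]=W[H_ib]_i=R_i(H_ib)=b . \]
Choose the numbers $r$ so that $r+a$ has the same value $j$ for all $i$. Let
$M$ be a common reduct of $F^jy$ and all $W_i$, marked by
Lemma~\ref{lem:bud}.\qed
\end{proof}

\section{Recoding}\label{sec:recode}

The buds of Lemma~\ref{lem:absorb} may arise from an interaction between
several copies of $F$. To apply Theorem~\ref{thm:lob}, we need them to be
parameters of a single copy.

\begin{proposition}\label{prop:recode}
There are a recoding $G$ of $F$ via $(R,H)$, a closed term $G_*$, numbers $m$
and $n$, a map $\chi:\{1,\dots,m\}\to\{1,\dots,h\}$, and sets
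$\Delta_i\subseteq\{0,\dots,n-1\}\times\chi^{-1}(i)$ with the following
properties, where $s_i'\equiv Hs_i$. First,
$G=G_*\,s'_{\chi(1)}\cdots s'_{\chi(m)}$. Second, for every $i$ and every
fixed point $b$ of $G$,
\begin{equation}\label{eq:window}
 \bigl((G_*\vec x^{\,0})\circ\dots\circ(G_*\vec x^{\,n-1})\bigr)\,s_i'=b,
 \quad\text{where }
 x^l_\rho\equiv\begin{cases}b&\text{if }(l,\rho)\in\Delta_i,\\
   s'_{\chi(\rho)}&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

For the proof we use the simply typed $\lambda$-calculus with finite products,
a base type $o$, and constants $\f{app}:o\times o\to o$ and
$\f{lam}:(o\to o)\to o$. Typed terms are identified with their long
$\beta\eta$-normal forms. Untyped terms are encoded as terms of type $o$.

The Karoubi envelope of the $\lambda\beta$-calculus is cartesian closed, and
has $\f I$ as a reflexive object~\cite[\S5.5]{Bar}. There, typed terms denote
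untyped terms, and the encoding of $M$ denotes $M$. Typed $\beta\eta$-equations
and the equation $\f{app}(\f{lam}\,f,a)=fa$ become $\beta$-conversions. We
identify typed terms with their denotations when stating such conversions.

A \emph{redex} is now a subterm $\f{app}(\f{lam}(\lambda x.M),N)$. Contracting
redexes is ordinary $\beta$-reduction, in the presence of further inert
binders. So buds and Lemma~\ref{lem:bud} carry over. We write
$N\Rightarrow N'$ for the complete development of a set of redexes. This
relation has the diamond property. It is also preserved by typed contexts,
since it says that $N$ and $N'$ arise from one term by substituting
$\lambda fa.\f{app}(\f{lam}\,f,a)$ and $\lambda fa.fa$ for a variable.

\subsection{Removing the Reduction}

A \emph{display} consists of a typed recoding $G:\tau\to\tau$ of $F$ via
$(R,H)$, a number $j\ge1$, and a marked reduct $M$ of $G^jy$, such that
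\begin{equation}\label{eq:display}
 M[H_ib]_i\,[y:=Hs_i]=Hb\qquad\text{for all $i$ and all fixed points $b$ of $F$.}
\end{equation}
Lemma~\ref{lem:absorb} gives a display with $\tau=o$. By Lemma~\ref{lem:bud},
we may replace $M$ by any of its reducts. Suppose that $G'$ is a recoding of
$G$ via $(R',H')$, and that $G'^{\,j'}$ is the typed term
$H'\circ G^j\circ R'$. Then $G'$, $j'$ and $H'(M[y:=R'y])$ form a display, in
which all copies of marked buds are marked.

\begin{lemma}\label{lem:display}
There is a display in which $M$ is $G^jy$ itself.
\end{lemma}
\begin{proof}
Write $\tau(A,B)$ for $\tau$ with $A$ at the positive and $B$ at the negative
occurrences of $o$. This is a functor, covariant in $A$ and contravariant in
$B$. Let $P=o\times(o\to o)$, and define $\iota:o\to P$ by
$\iota x=(x,\lambda a.\f{app}(x,a))$.

Call a subterm of $G$ of type $o$ a \emph{source} if its head is a variable not
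bound by $\f{lam}$. Retype the sources to $P$. Replace $\f{app}(N,N')$ by
$(\f{snd}\,N)N'$ if $N$ is a source, and replace every other source $N$ by
$\f{fst}\,N$. This gives a term $G^\circ:\tau(P,o)\to\tau(o,P)$ with
$G=\tau(1,\iota)\circ G^\circ\circ\tau(\iota,1)$. Put
\[ \begin{array}{c}
G'=\tau(\iota,1)\circ G^\circ\circ\tau(1,\iota),\\[2pt]
R'=\tau(1,\iota)\circ G^\circ\circ\tau(1,\iota),\qquad
H'=\tau(\iota,1)\circ G^\circ\circ\tau(\iota,1).
\end{array} \]
The maps $\tau(\iota,1)$ and $\tau(1,\iota)$ compose to $\tau(\iota,\iota)$ in
either order. Hence $G'$, of type $\tau(P,P)\to\tau(P,P)$, is a recoding of $G$
via $(R',H')$, with $a=2$. Also $G'^{\,j+2}$ is $H'\circ G^j\circ R'$.

To measure the effect, insert $\tau(\theta,\theta)$ between consecutive factors
of $G^j$, where $\theta:o\to o$ is a new constant. A redex of $G^j$ then
appears as $\f{app}(\theta^r(\f{lam}\cdots),\cdots)$. Call $r$ its
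\emph{distance}. A redex of distance $0$ is a copy of a redex of $G$. In a
redex of positive distance, the node $\f{app}$ stands directly above a source
of $G$, so it is supplied by $\iota$.

Compare $G'^{\,j+2}$, with its own constants $\theta$ inserted, with
$H'\circ G^j\circ R'$, with $\tau(\theta,\theta)$ between all $j+2$ factors.
Between consecutive copies of $G^\circ$, both have $\tau(\iota',\iota')$, where
$\iota'x=(\theta x,\lambda a.N)$. In the second term $N$ is
$\f{app}(\theta x,a)$, and in the first it is $\theta(\f{app}(x,\theta a))$.
So every copy in $G'^{\,j+2}$ of a redex of distance $r$ has distance
$\max(r-1,0)$.

Now take a display with $G^jy\Rightarrow N_1\Rightarrow^{k-1}M$, where
$k\ge1$. By repeating the recoding, we may assume that all redexes contracted
in the first step have distance $0$. Let $G''$ be the complete development of
all redexes of $G$. Then $G''=G$, and $G^jy\Rightarrow G''^{\,j}y$ contracts at
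least those redexes. So $N_1\Rightarrow G''^{\,j}y$. By the diamond property,
$G''^{\,j}y\Rightarrow^{k-1}M'$ for a reduct $M'$ of $M$. We conclude by
induction on $k$.\qed
\end{proof}

\subsection{Addressing the Buds}

Fix a display as in Lemma~\ref{lem:display}. One node of $G$ may have both
marked and unmarked copies in $M$. We separate them by passing positions along
as states.

Up to isomorphism, every type has the form $\prod_i(\tau_i\to o)$. So the
subterms of type $o$ in $M$ have positions, which are words of indices $i$.
Let $\mathcal Q$ consist of these positions, $\varepsilon$ and an extra element
$\bot$. We read $qi$ as $\bot$ if it is not a position. Write $\tau(A)$ for
$\tau(A,A)$. Define $\up:\tau(A)\to\tau(A^{\mathcal Q})$ and
$\dn^q:\tau(A^{\mathcal Q})\to\tau(A)$ by induction on $\tau$:
\[ (\up g)_i\,a\,q=g_i(\dn^qa),\qquad (\dn^qf)_i\,a=f_i(\up a)(qi). \]
Let $N^{\mathcal Q}$ arise from $N$ by substituting $o^{\mathcal Q}$ for $o$,
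and $\up c$ for each constant $c$. We attach the \emph{label} $q$ to the node
$\f{app}$ that $\up\f{app}$ produces at $q$. Two facts are needed.
\begin{enumerate}[(A)]
\item $\dn^\varepsilon((G^j)^{\mathcal Q}(\up y))$ is $M$, with every node
  $\f{app}$ labelled by its position.
\item For closed $N:\tau(A)\to\tau(A')$, the term
  $\dn^\varepsilon\circ N^{\mathcal Q}\circ\up$ becomes $N$ when the new labels
  are erased.
\end{enumerate}
Fact (A) follows by induction on $M$. For (B), take the logical relation that
relates $\lambda q.x$ to $x$ at type $o$. By induction on $\tau$, the term
$\up g$ is related to $g$, and $\dn^qf=g$ whenever $f$ is related to $g$. By
the basic lemma of logical relations, $N^{\mathcal Q}$ is related to $N$, and
(B) follows.

The operation $(\cdot)^{\mathcal Q}$ can be applied several times, with
independent copies of $\mathcal Q$. The order does not matter, because
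$\f{app}$ and $\f{lam}$ update all coordinates alike. Labels are then tuples.

A \emph{composite} is given by a number $\ell$ and a set $\mathcal D$ of
integers, called \emph{offsets}. The \emph{window} of an offset $d$ is
$\{d,\dots,d+j-1\}$. The composite has factors at the levels $l=1,\dots,\ell$,
from left to right. The factor at level $l$ is $G$, with
$(\cdot)^{\mathcal Q}$ applied once for each offset whose window contains $l$.
It has $\dn^\varepsilon$ on its left for an offset that starts at $l$, and
$\up$ on its right for an offset that ends at $l$.

We ignore offsets whose window contains no level. An offset is \emph{cut} if
its window is not contained in $\{1,\dots,\ell\}$. The factors in an uncut
window together have the form $\dn^\varepsilon\circ N^{\mathcal Q}\circ\up$.
So by (B), deleting an uncut offset just erases its coordinate from the labels.
An offset $d$ is \emph{safe} if no window that meets the window of $d$ meets a
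cut window.

A label $\rho$ is \emph{marked} if one of its coordinates is the position of a
marked $t_i$-bud of $M$. In that case let $\chi(\rho)$ be the least such $i$.
To \emph{prune} a composite, substitute the constant function with value
$t_{\chi(\rho)}$ for each $\f{app}$ with a marked label $\rho$. Pruning is a
substitution, so it commutes with composition.

\begin{lemma}\label{lem:safe}
Deleting a safe offset $d$ does not change the pruned composite modulo $=$.
This remains true if, for some $i$ and some offset $d_0\ne d$, pruning uses
another closed term in place of $t_i$ whenever the coordinate $d_0$ is the
position of a marked $t_i$-bud.
\end{lemma}
\begin{proof}
Let $d'$ be an offset whose window meets that of $d$, possibly $d$ itself.
Delete all other uncut offsets. By (A), the factors in the window of $d'$ then
compose to $M$, labelled by positions. Hence, in the unpruned composite, the
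nodes whose coordinate $d'$ is marked are the roots of the copies of the marked
buds of $M$. These copies are buds.

Take such a bud for $d$. Its nodes come from the window of $d$. If it uses a
variable bound by a redex $(\lambda x.N)\omega$, then so do the two nodes of
that redex and the nodes of $\omega$. So any of these nodes with a marked label
is the root of a bud. As buds are disjoint, only the root of our bud can have a
marked label, and all marked coordinates of that label refer to the same seed
$t$.

Now delete $d$. If the label has another marked coordinate, then pruning treats
the node as before. Otherwise the intact bud is left in place of $t$, which
does not change the term modulo $=$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:recode}]
Let $a=3j$. Let $G'$ be the pruned composite with one level and all offsets.
Let $R'$ and $H'$ be the pruned composites with $a$ levels, and with the
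offsets $d\ge1$ and $d\le a-j+1$ respectively. Then:
\begin{itemize}
\item $G\circ R'$ arises from $R'\circ G'$ by deleting the first offset;
\item $H'\circ G$ arises from $G'\circ H'$ by deleting the last offset;
\item $G^{2a}$ arises from $R'\circ H'$ by deleting all offsets;
\item $H'\circ R'$ arises from $G'^{\,2a}$ by deleting the offsets whose window
  contains both $a$ and $a+1$.
\end{itemize}
All deleted offsets are safe. So $G'$ is a recoding of $G$, and hence a
recoding of $F$ via $(R\circ R',H'\circ H)$. This is the recoding we claim.

Number the marked labels of $G'$ as $1,\dots,m$. Define $G_*\vec x$ like $G'$,
but with $H_{\chi(\rho)}(R(R'x_\rho))$ in place of $t_{\chi(\rho)}$ at the label
$\rho$. Since $t_i=H_is_i$, the first claim holds.

Let $n=2a+j$ and $d_0=a+1$. Put $(l,\rho)$ into $\Delta_i$ if level $l+1$ lies
in the window of $d_0$, $\chi(\rho)=i$, and the coordinate of $\rho$ that
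belongs to $d_0$ at that level is the position of a marked $t_i$-bud. A fixed
point of $G'$ has the form $H'(Hb)$, with $b$ a fixed point of $F$. For this
fixed point, the composition in~\eqref{eq:window} is a composite pruned as in
the second part of Lemma~\ref{lem:safe}, with $H_ib$ in place of $t_i$. Delete
the offsets other than $d_0$ whose windows meet that of $d_0$. They are safe.
What remains equals
\[ H'\circ(\lambda y.M[H_ib]_i)\circ R' . \]
By~\eqref{eq:display}, this maps $H'(Hs_i)$ to $H'(Hb)$.\qed
\end{proof}

\section{The Fixed Point Property}\label{sec:main}

One difficulty remains. Equation~\eqref{eq:window} is available only for tame
fixed points, and we do not know which fixed point Theorem~\ref{thm:lob}
produces. This is the purpose of the term $e$. It examines the outcome, and if
the outcome is not tame it answers $\f{false}$, which makes it tame.

\begin{proof}[of Theorem~\ref{thm:main}]
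Suppose that $F$ has finitely many fixed points, and at least two. Take the
data of Proposition~\ref{prop:recode}. Fix representatives of the fixed points
of $G$, including $s_1',\dots,s_h'$, and let $b_0,b_1$ be two distinct ones.
Given any fixed point of $G$, we can find its representative by searching for a
conversion.

\emph{The construction.} Let $E$ be a closed term, and write $e,p,D,T$ for
$\pi_0E,\dots,\pi_3E$. We proceed in stages. At each stage we have a set
$J\subseteq\{1,\dots,h\}$, initially empty. For each $i\in J$ we have a closed
term $L_i$ and a list $\vec a_i$ of closed terms with $L_i\vec a_i=s_i'$. Put
\[ \begin{array}{c}
L\equiv\tup{L_i}_{i\in J},\qquad
\Phi\equiv\lambda x.\,G_*\,(K_{\chi(1)}x)\cdots(K_{\chi(m)}x),\\[4pt]
K_ix\equiv\begin{cases}\pi_ix\,\vec a_i&\text{if }i\in J,\\
   s_i'&\text{otherwise.}\end{cases}
\end{array} \]
Then $\Phi L=G$. Choose a closed normal form $C$ with $C\,z\,\f I=\Phi$. To
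obtain one, replace every application $MN$ in $\Phi$ by $xMN$, for a fresh $x$,
and prefix $\lambda zx$.

Apply Proposition~\ref{prop:machine} to $e,\f I,\f I$. By (iii), we have
$C\approx\zeta CC$, with an invariant $f^0$ that is typable when $C$ is opaque.
For a list $f$ of variables put $A(f,x)\equiv\mathcal S(f,\zeta Cx)$, with
$d=1$, and let $A\equiv A(f^0,C)$. By Lemma~\ref{lem:table}(i), $A=\tup{C,A}$.
So the term
\[ X\equiv\lambda y.\,\omega_{\f I}\,\tup{A,y}\,\omega_{\f I} \]
satisfies $Xy=\Phi\,y[0]\,(X(\f{tl}\,y))$. Compute $S$ by
Theorem~\ref{thm:lob}, and find the representative of the fixed point $XS$.
\begin{enumerate}[(a)]
\item If it is none of the $s_i'$, stop with answer $\f{false}$.
\item If it is $s_i'$ with $i\in J$, stop with answer $\f{true}$.
\item If it is $s_i'$ with $i\notin J$, add $i$ to $J$, put
  \[ L_i\equiv\lambda fxy.\,\omega_{\f I}\,\tup{A(f,x),y}\,\omega_{\f I},
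     \qquad\vec a_i\equiv f^0,C,S, \]
  and go to the next stage.
\end{enumerate}
The construction stops after at most $h+1$ stages. Let $\psi_0(E)$ be the
answer. In case (b), let $\psi_1(E)$ be a Boolean that selects from $b_0,b_1$ a
fixed point $b\ne s_i'$. Then search for closed terms that
satisfy~\eqref{eq:hyp} in the roles of $D$ and $T$, for this $b$ and the terms
$X,L,S$ of the last stage. Let $\psi_2(E),\psi_3(E)$ be the first pair found.
By (F2), fix $E$ such that $\pi_kE=\psi_k(E)$ whenever the latter is defined.

\emph{Case (a) is impossible.} Here $e=\f{false}$, so at every stage
$\zeta Cx=x$ and $A(f,x)=\mathcal S(f,x)$. The code $C$ has disappeared from
$L_i$, and what remains is typable. Indeed, let $y$ be a stream over an atom
$B$, and give $x$ the type $(o\to o)\to(o\to o)\to B\to o\to o$. Use
Lemma~\ref{lem:table}(iv) for $\mathcal S(f,x)$. Give $\omega_{\f I}$ the type
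$\Omega=\Sigma\to\Omega\to o$, where $\Sigma$ is the type of the pair of
streams.

So the term $L$ of the last stage equals a closed typable term. By
Theorem~\ref{thm:lob}(i), $S$ equals a typable stream. With $C$ opaque, so does
$A$. Hence $\tup{A,S}$ equals a closed term $\sigma$ that is typable as a pair
of streams. It satisfies $\f{next}(\sigma)=\sigma$ and
$A_z(\sigma)=\Phi L=G$. Thus $R(XS)$ is tame, so $XS$ is one of the $s_i'$.
This contradicts (a).

\emph{Case (b) is impossible.} Here $e=\f{true}$ and $XS=s_i'$ with $i\in J$.
We show that the search for $D$ and $T$ succeeds.

Use primes for the data of the stage at which $i$ was added to $J$. The machine
behind $A'$ halts. By Lemma~\ref{lem:table}(iii),
$A'(f,x)[t]=\zeta'C'x=C'$ for all large $t$. For such a $t$, unfolding $L_i$
gives
\[ L_i=\lambda fxy.\,\bigl(P\circ\Phi'y[t]\circ\dots\circ\Phi'y[t{+}n{-}1]\bigr)\,N, \]
where $P$ is the composition of the first $t$ factors and $N$ is the remainder.
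When $\vec a_i$ is substituted for $f,x,y$, the term $P$ becomes $G^t$, each
$y[t+l]$ becomes $L'$, and $N$ becomes $s_i'$.

At that stage $i$ was not yet in $J$. So in $\Phi'y[t+l]$, every argument
$\rho$ of $G_*$ with $\chi(\rho)=i$ is $s_i'$ itself. Let $D_i\,z$ arise by
putting a variable $z$ at these arguments, for $(l,\rho)\in\Delta_i$. Then
$D_i\,s_i'=L_i$, and $D_i\,b\,\vec a_i=b$ by~\eqref{eq:window}. Let
$D^\circ z$ be $L$ with $L_i$ replaced by $D_i\,z$. Then
\[ D^\circ(XS)=L\qquad\text{and}\qquad K_i(D^\circ b)=b . \]

At the last stage we have
$Xy=(\Phi\,y[0]\circ\dots\circ\Phi\,y[n{-}1])(X(\f{tl}^ny))$. Let
$T^\circ\,y\,z_0\cdots z_{n-1}$ arise from this term by writing $K_iz_l$ for
argument $\rho$ of $G_*$ in $\Phi\,y[l]$, for each $(l,\rho)\in\Delta_i$. Then
$Xy=T^\circ y\;y[0]\cdots y[n{-}1]$, and
$T^\circ S\,(D^\circ b)\cdots(D^\circ b)=b$ by~\eqref{eq:window}.

So $\psi_2(E)$ and $\psi_3(E)$ are defined, and $e,p,D,T$ satisfy the
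hypotheses of Theorem~\ref{thm:lob}(ii). It follows that $s_i'=XS=b$, contrary
to the choice of $b$.\qed
\end{proof}

\section{Conclusion}

We have shown that a closed $\lambda$-term with finitely many closed fixed
points has only one. The proof has three parts that may be useful elsewhere.
\begin{enumerate}
\item A single finite conversion $uv=v$, when iterated, can replay the run of
  a machine (Lemma~\ref{lem:table}).
\item Separating invariants from halting gives a principle of self-reference
  for $\beta$-conversion (Theorem~\ref{thm:lob}).
\item After a recoding, suitable subterms that arise from several copies of $F$
  become parameters of one copy (Proposition~\ref{prop:recode}).
\end{enumerate}

We leave two questions open.
\begin{enumerate}
\item Which recursively enumerable $\lambda$-theories have the fixed point
  property? Section~\ref{sec:tame} relies on the confluence of
  $\beta$-reduction, so it does not apply to arbitrary theories.
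\item Does combinatory logic with weak equality have the property? Our tables
  depend on conversions under abstractions.
\end{enumerate}

\end{document}
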